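# Solving a recursive inequality over convex cones, with applications to multiphase ranking functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the problem of deciding whether a linear-constraint loop has a multiphase ranking function when no bound on the number of phases is given. For loops with one path, the problem is coNP-complete over the reals, the rationals and the integers. If such a function exists, exponentially many phases suffice, and exponentially many are sometimes needed. For loops with two paths, the problem is undecidable, even for deterministic loops in a fixed number of variables. We also prove that it is coNP-complete to decide whether a single-path loop over the reals or rationals has constant runtime.

The positive results come from an elimination theorem for the smallest solution of a containment $X\supseteq\{0\}\cup\Phi(X)$, where $\Phi$ is a polyhedral relation. The iterates need not stabilize and the solution need not be closed. We show that the part of it which governs ranking functions is nevertheless a computable polyhedral cone.

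**Contents.** 1. Introduction. 2. Proof of Theorem 1. 3. Proof of Theorem 2. 4. Proof of Theorem 3. 5. Solving two example systems.

## 1. Introduction

Farkas' lemma turns the search for a linear ranking function of a loop into a linear program [PR]. The same is true of multiphase ranking functions, as long as the number of phases is prescribed [BG]. Without that number, the unknown is no longer a vector. It is a convex cone, defined as the smallest solution of a recursive containment, and the iteration producing it may go on forever. In this paper we solve this containment far enough to decide whether a ranking function exists.

Multiphase ranking functions were introduced by Leike and Heizmann [LH], following the polyranking principle of [BMS]. They are a standard tool in termination and complexity analysis. Ben-Amram and Genaim [BG] solved the existence problem for single-path loops when the depth (the number of phases) is given. They left open whether existence is decidable without it, and whether the depth has a computable bound. Ben-Amram, Doménech and Genaim [BDG] gave a procedure that finds a ranking function when there is one, but may diverge otherwise. They also related the problem to that of recognizing loops whose runs have bounded length. Frohn, Giesl, Giesl and Lommen [FGGL] recently decided the latter problem for deterministic loops with real eigenvalues, and asked about arbitrary eigenvalues. See [BGOW] for a survey.

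We answer these questions. They are distinct from the termination problem, which has just been shown decidable over the reals [T]: a terminating loop need not have a multiphase ranking function (Remark 1.5).

Our approach resembles that of Basu, Amini Khorasgani, Maji and Nguyen [BKMN] to lamination hulls. They regard a non-stabilizing union of iterates as the smallest solution of inequalities between convex sets. They then solve the inequalities by a finite elimination which keeps track of the boundary. The elimination works because the size of a recursive weight is irrelevant and only its strict positivity matters: for convex $X$ and $0<\rho<1$, the containment $X\supseteq\rho X+(1-\rho)Y$ holds exactly when $X$ contains every strict convex combination of a point of $X$ and a point of $Y$. They recover finite witnesses from a finite grid.

The coefficients in their calculus are scalars. Ours are linear relations, so their theorem does not apply. In our elimination, strict positivity has to hold at every value of a one-dimensional parameter, and the grid lies on this parameter line.

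Throughout, $\sigma$ is the bit size of the input. A rational number, or an integer polynomial, vector or matrix, is *small* if its size in dense binary representation is at most $\sigma^{O(1)}$.

### 1.1. The inequality and its smallest solution

Fix $A,B\in\mathbb Z^{m\times n}$. For a set $X$ of row vectors in $\mathbb R^n$, put
$$\Phi(X)=\{uA:\ u\in\mathbb R^m_{\ge0},\ -uB\in X\}.$$
We study the inequality
$$X\supseteq\{0\}\cup\Phi(X).\tag{1}$$
Let $X_0=\{0\}$ and $X_{d+1}=\Phi(X_d)$. These are increasing polyhedral cones. Since $\Phi$ commutes with unions, $X_\infty=\bigcup_dX_d$ is the smallest solution of (1).

**Definition 1.1.** For $d\in\mathbb N\cup\{\infty\}$, let
$$C_d=\{u\in\mathbb R^m_{\ge0}:\ uA=0,\ -uB\in X_d\}.$$

### 1.2. Witnesses

Let $L(s)=A+sB$.

**Definition 1.2.** A *relation* is a row vector $f\in\mathbb R[s]^m$ with $fL=0$. Its *support* is $\{i:f_i\ne0\}$. A *witness* is a relation all of whose coefficients are nonnegative.

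The vector $f=\sum_{j=0}^du_js^j$ is a relation exactly when
$$u_0A=0,\qquad u_{j-1}B+u_jA=0\quad(1\le j\le d),\qquad u_dB=0.\tag{2}$$
Hence $C_d$ is the set of constant terms $f(0)$ of witnesses of degree at most $d$.

### 1.3. Main Result I

**Theorem 1.** *Let $I^*$ be the union of the supports of all witnesses.*

1. *The cone $C_\infty$ is polyhedral. It is generated by a computable finite set of small integer vectors.*
2. *There is $d\le2^{\sigma^{O(1)}}$ such that $C_\infty=C_d$ and some witness of degree at most $d$ has support $I^*$.*
3. *The following problems are in coNP. Given $A,B$ and a rational vector $c$, is $uc>0$ for some $u\in C_\infty$? Given $A,B$ and a set $S$ of rows, does $I^*$ meet $S$?*

**Remark 1.3 (Prior and related work).** Einsiedler, Mouat and Tuncel [EMT] proved a local–global criterion for a module of polynomial vectors to contain a vector whose entries are nonzero and have nonnegative coefficients. Our description of $I^*$ in Section 2 is essentially its one-variable case; see also Dong [D]. The binomial weights in our proof go back to Pólya (see [PoR]). Theorem 1 adds the description of the constant terms, the singly exponential degree bound and the complexity bound. Our proof does not use [EMT].

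### 1.4. Multiphase ranking functions

Let $\mathbb D\in\{\mathbb Z,\mathbb Q,\mathbb R\}$. A *path* is a finite system of non-strict linear inequalities in $(x,x')\in\mathbb R^{2n}$ with integer coefficients. A *loop* is a finite set of paths. Its *transitions* are the pairs in $\mathbb D^{2n}$ that satisfy one of its paths. A *run* is a sequence of states in which consecutive states form transitions. The loop has *constant runtime* if the lengths of its runs are bounded.

**Definition 1.4 ([LH, BG]).** A tuple $(\rho_1,\dots,\rho_d)$ of affine functions *ranks* $(x,x')$ if there is an index $i$ such that
$$\rho_i(x)\ge0,\qquad \rho_j(x)\le0\ \ (j<i),\qquad \rho_j(x)-\rho_j(x')\ge1\ \ (j\le i).$$
It is a *multiphase ranking function* (MΦRF) of *depth* $d$ if it ranks every transition.

We allow real coefficients in the $\rho_j$. The functions we construct have rational coefficients.

### 1.5. Main Result II

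**Theorem 2.** *Let $\mathbb D\in\{\mathbb Z,\mathbb Q,\mathbb R\}$.*

1. *Deciding whether a single-path loop over $\mathbb D$ has an MΦRF is coNP-complete.*
2. *If it has one, then it has one of depth at most $2^{\sigma^{O(1)}}$. There are two-variable loops whose least depth is $2^{\Omega(\sigma)}$.*
3. *Over $\mathbb Q$ and $\mathbb R$, deciding whether a single-path loop has constant runtime is coNP-complete. If it does, all runs have length at most $2^{\sigma^{O(1)}}$. Here strict inequalities may also be allowed.*

### 1.6. Main Result III

The restriction to one path cannot be removed.

**Theorem 3.** *For some fixed number of variables, and over each of $\mathbb Z,\mathbb Q,\mathbb R$, it is undecidable whether a loop with two paths has an MΦRF. This holds even if the paths have disjoint guards and integer linear updates.*

The next remark shows the difficulty in proving Theorem 2.

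**Remark 1.5 (The iterates need not stabilize, and the boundary matters).** Write a path as $Ax+B(x'-x)\ge c$. We will see that over $\mathbb R$ it has an MΦRF exactly when $uc>0$ for some $u\in C_\infty$. In that case $-uB\in X_\infty$ is a linear function that drops by at least $uc$ on every transition.

Consider the standard terminating loop (see [LH, BDG])
$$x_1\ge x_2\ge1,\qquad x_1'=2x_1,\qquad x_2'=3x_2.\tag{3}$$
For $d\ge1$, the cone $X_d$ is generated by $x_2$ and $x_1-2^{d-1}x_2$ (Section 5). So $X_\infty$ is a half-plane with one open boundary ray removed. The decreasing function $-x_2$ lies on that ray, and the loop has no MΦRF. Replacing $X_\infty$ by its closure would give the wrong answer.

**Our strategy:** we delete a row of $L$ whenever, at some value of $s$, it cannot carry positive weight in a relation that is nonnegative there. This preserves all witnesses, and only a finite grid of values needs to be examined. When no row can be deleted, there is a strictly positive relation at every value of $s$. We interpolate between such relations and average them into a single witness.

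Sections 2, 3 and 4 prove the three theorems. Section 5 carries out the elimination on two loops.

## 2. Proof of Theorem 1

Subsection 2.1 collects algebraic facts. Subsection 2.2 describes the elimination, and Subsection 2.3 shows how to certify its steps. Subsection 2.4 constructs witnesses and completes the proof.

### 2.1. Some preliminary results

We use the following standard bounds [BPR, Chapters 8 and 10].

- Minors of a small polynomial matrix are small.
- Nonzero roots of nonzero small polynomials have modulus between $2^{-\sigma^{O(1)}}$ and $2^{\sigma^{O(1)}}$. Distinct roots of two such polynomials are at least $2^{-\sigma^{O(1)}}$ apart.
- If $\alpha$ is a real root of a nonzero small polynomial and $P$ is small, then $P(\alpha)=0$ or $|P(\alpha)|\ge2^{-\sigma^{O(1)}}$. Given an isolating interval for $\alpha$, the sign of $P(\alpha)$ is computable in polynomial time.

A *circuit* of a matrix is a minimal dependent set of rows. Its dependency is unique up to a scalar, and Cramer's rule gives one whose entries are signed minors. Over any ordered field, every nonnegative dependency of the rows is a nonnegative combination of nonnegative circuit dependencies. Indeed, the latter are the extreme rays of the pointed cone of nonnegative dependencies (cf. [R]).

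For each circuit of $L$ over $\mathbb R(s)$, fix a Cramer dependency and divide it by the largest power of $s$ dividing all its entries. Let $\mathcal E$ consist of these vectors and their negatives. Each $e\in\mathcal E$ is a small relation of degree at most $n$ with $e(0)\ne0$.

Write $\operatorname{Rel}(I)$ for the set of relations with support contained in $I$.

**Lemma 2.1.** *For $f\in\operatorname{Rel}(I)$ and $\lambda\in\mathbb R$, there is $g\in\operatorname{Rel}(I)$ of degree at most $n$ with $g(\lambda)=f(\lambda)$.*

*Proof.* Restrict $L$ to the rows in $I$. Let $r$ be its rank over $\mathbb R(s)$, and keep only $r$ independent columns. This does not change $\operatorname{Rel}(I)$. Choose an $r\times r$ minor $\Delta$, on a set $J$ of rows, whose order of vanishing $\nu$ at $\lambda$ is least.

For $i\in I\setminus J$, Cramer's rule gives a relation supported in $J\cup\{i\}$ whose entries are signed $r\times r$ minors and whose $i$-th entry is $\Delta$. Dividing by $(s-\lambda)^\nu$ gives a relation $g^i$ of degree at most $n$. Put $\widetilde\Delta=\Delta/(s-\lambda)^\nu$.

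The relation $\widetilde\Delta f-\sum_{i\in I\setminus J}f_ig^i$ is supported in the independent set $J$, so it is zero. Take $g=\widetilde\Delta(\lambda)^{-1}\sum_{i\in I\setminus J}f_i(\lambda)g^i$. ∎

**Lemma 2.2.** *Let $\mathcal F$ be a finite set of pairs $(P,Q)$ of small polynomials. Let $\mu:[0,1]\to(0,\infty)$ be continuous. Suppose that for each $t$, some pair in $\mathcal F$ has $Q(t)\ne0$ and $\mu(t)=P(t)/Q(t)$. Then $\min\mu\ge2^{-\sigma^{O(1)}}$.*

*Proof.* From the pairs in $\mathcal F$, form the polynomials $Q$, $P'Q-PQ'$ and $P_1Q_2-P_2Q_1$. Let $Z$ consist of $0$, $1$ and the roots in $[0,1]$ of those that are nonzero.

On a component of $[0,1]\setminus Z$, the functions $P/Q$ are continuous and monotone, and distinct ones have disjoint graphs. Thus $\mu$ agrees with one of them on the whole component. It follows that the minimum is attained at some $\alpha\in Z$. Write $\mu(\alpha)=P(\alpha)/Q(\alpha)$. Then $|Q(\alpha)|\le2^{\sigma^{O(1)}}$, and $P(\alpha)\ne0$ gives $|P(\alpha)|\ge2^{-\sigma^{O(1)}}$. ∎

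### 2.2. The elimination algorithm

A *place* is a positive real number or one of the symbols $0^+$ and $\infty$. The *sign* of a polynomial at a real place is the sign of its value. Its sign at $0^+$ is that of its lowest nonzero coefficient, and its sign at $\infty$ is that of its leading coefficient. The last two conventions each make $\mathbb R(s)$ an ordered field.

**Definition 2.3.** A row $i\in I$ is *usable in $I$ at the place $\lambda$* if some $f\in\operatorname{Rel}(I)$ has all entries nonnegative at $\lambda$ and has $f_i$ positive at $\lambda$. The set $I$ is *stable* if each of its rows is usable in $I$ at every place.

> **Elimination algorithm.**
> 1. Set $I=\{1,\dots,m\}$.
> 2. While some $i\in I$ is unusable in $I$ at some place, delete $i$ from $I$.
> 3. Output $I$.

**Lemma 2.4 (Cancellation Lemma).** *Whatever the order of deletions, the output $I^\circ$ is the largest stable set. It contains the support of every witness.*

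*Proof.* The output is stable. If $J\subseteq I$ is stable, then the rows of $J$ are usable in $I$ at every place, so none of them is ever deleted. A nonzero polynomial with nonnegative coefficients is positive at every place. Hence the support of a witness is stable. ∎

Let $\mathcal E^+(I)$ be the set of $e\in\mathcal E\cap\operatorname{Rel}(I)$ that are nonnegative at $0^+$. Write $|e|=\sum_ie_i$. For $e\in\mathcal E^+(I)$ we have $|e|(0)>0$.

**Lemma 2.5.** *The constant term of every witness lies in the cone generated by $\{e(0):e\in\mathcal E^+(I^\circ)\}$.*

*Proof.* Order $\mathbb R(s)$ at $0^+$. A witness $f$ lies in $\operatorname{Rel}(I^\circ)$, so $f=\sum_{e\in\mathcal E^+(I^\circ)}\alpha_ee$ with nonnegative $\alpha_e\in\mathbb R(s)$. Since $0\le\alpha_e|e|\le|f|$ and $|e|(0)>0$, no $\alpha_e$ has a pole at $0$. Evaluate at $0$. ∎

### 2.3. Grid points and certificates

Fix a small rational $\varepsilon>0$ such that all positive roots of nonzero minors of $L$ lie in $(\varepsilon,1/\varepsilon)$. Then $L(\varepsilon)$ has the same circuits as $L$, and for $e\in\mathcal E$ the signs of $e(\varepsilon)$ are those of $e$ at $0^+$. The same holds for $1/\varepsilon$ and the place $\infty$.

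**Lemma 2.6.** *Every deletion has a certificate of polynomial size that can be checked in polynomial time.*

*Proof.* By the circuit decomposition, $i$ is usable in $I$ at $0^+$ exactly when some real $u\ge0$ supported in $I$ satisfies $uL(\varepsilon)=0$ and $u_i>0$. This is a linear program. The place $\infty$ is handled in the same way.

For real places, compute in polynomial time an integer basis of the real vector space of relations in $\operatorname{Rel}(I)$ of degree at most $n$. Let $G(s)$ be the matrix with these rows, its columns indexed by $I$. By Lemma 2.1, the values at $\lambda$ of the relations in $\operatorname{Rel}(I)$ form the row space of $G(\lambda)$. By Farkas' lemma, $i$ is unusable at $\lambda$ exactly when some column vector $w$ satisfies
$$G(\lambda)w=0,\qquad w\ge0,\qquad w_i>0.\tag{4}$$

We may take $w$ to be a circuit dependency among the columns of $G(\lambda)$, so that its nonzero entries are signed minors. Thus solvability of (4) depends only on the signs of the minors of $G$ at $\lambda$.

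Form a grid from the positive roots of the nonzero minors of $G$, together with one small rational point in each complementary interval of $(0,\infty)$. Such points exist by root separation. If (4) is solvable at some real place, then it is solvable at a grid point. The certificate consists of this point and the vector of signed minors giving $w$. Checking (4) takes polynomially many sign evaluations. ∎

**Lemma 2.7.** *Given $I$ and a rational vector $c$, one can decide in polynomial time whether $e(0)c>0$ for some $e\in\mathcal E^+(I)$.*

*Proof.* Scale $c$ to be integral, and put $r_e=ec/|e|$. This is a quotient of small polynomials whose denominator is positive at $0$. So there is a small $\eta>0$, depending only on the input size, such that each $r_e(0)$ is either at most $0$ or at least $3\eta$. We may choose the small number $\varepsilon$ so that also $|r_e(\varepsilon)-r_e(0)|\le\eta$ for all $e\in\mathcal E^+(I)$.

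The vertices of the polytope
$$\Big\{u\ge0:\ \sum_iu_i=1,\ uL(\varepsilon)=0,\ \operatorname{supp}u\subseteq I\Big\}$$
are the vectors $e(\varepsilon)/|e|(\varepsilon)$ with $e\in\mathcal E^+(I)$. It therefore suffices to test whether this polytope contains a point with $uc\ge2\eta$. ∎

### 2.4. Construction of witnesses

**Proposition 2.8.** *Let $I$ be stable and let $e\in\mathcal E^+(I)$. There is a witness with support $I$, constant term $e(0)$ and degree at most $2^{\sigma^{O(1)}}$.*

*Proof.* **Step 1: one finite-dimensional space serves all places.** By stability and the circuit decomposition, there is a sum $g^0$ of at most $m$ members of $\mathcal E\cap\operatorname{Rel}(I)$ whose entries indexed by $I$ are all positive at $0^+$. There is a similar sum $g^\infty$ for the place $\infty$. Put
$$h=e+sg^0+s^{2n+2}g^\infty,\qquad D=3n+2.$$
This is a small relation with $h(0)=e(0)$. For $i\in I$, the lowest and highest nonzero coefficients of $h_i$ are positive. Denote their degrees by $o_i$ and $o_i+D_i$. Then
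$$o_i\le n+1,\qquad 2n+2\le o_i+D_i\le D.$$

Let $W$ be the space of all $g\in\operatorname{Rel}(I)$ whose entries have the form $g_i=s^{o_i}\sum_{j=0}^{D_i}g_{ij}s^j$. Put $\|g\|=\max|g_{ij}|$ and
$$\beta_i(g,t)=\sum_{j=0}^{D_i}g_{ij}\,t^j(1-t)^{D_i-j}\qquad(0\le t\le1).$$

For every $t$, some $g\in W$ has $\beta_i(g,t)>0$ for all $i\in I$. At $t=0$ and $t=1$, take $g=h$. For $0<t<1$, the number $\beta_i(g,t)$ is a positive multiple of $g_i(\lambda)$, where $\lambda=t/(1-t)$. Stability and Lemma 2.1 give a relation in $\operatorname{Rel}(I)$ of degree at most $n$ whose entries indexed by $I$ are all positive at $\lambda$. Its product with $s^{n+1}$ lies in $W$.

**Step 2: interpolation on a grid.** The function
$$\mu(t)=\max_{g\in W,\ \|g\|\le1}\ \min_{i\in I}\beta_i(g,t)$$
is continuous and positive. It is the optimum of a linear program whose coefficients are small polynomials in $t$, and this optimum is attained at a vertex. By Cramer's rule, Lemma 2.2 applies. Hence there is $\delta\ge2^{-\sigma^{O(1)}}$ with $\delta\le\min\mu$ and $\delta\le1/\|h\|$.

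Let $K=\lceil2D(D+1)/\delta\rceil$. At each grid point $t=a/K$, $0\le a\le K$, choose $\gamma(t)\in W$ with $\|\gamma(t)\|\le1$ and $\beta_i(\gamma(t),t)\ge\delta$ for all $i\in I$. Since $h$ is integral, we may take $\gamma(0)=h/\|h\|$. Extend $\gamma$ linearly between neighbouring grid points.

Then $\|\gamma\|\le1$ and $\gamma$ is $2K$-Lipschitz. If $\|g\|\le1$, the function $\beta_i(g,\cdot)$ is $D(D+1)$-Lipschitz, so it varies by at most $\delta/2$ on a grid interval. Therefore
$$\beta_i(\gamma(t),t)\ge\delta/2\qquad(i\in I,\ 0\le t\le1).\tag{5}$$

**Step 3: averaging.** Let $N$ be the least integer greater than $2(D^2+2KD)/\delta$, and put
$$f=\sum_{k=0}^N\binom Nk s^k\,\gamma(k/N).$$
This is a relation in $\operatorname{Rel}(I)$ of degree at most $N+D\le2^{\sigma^{O(1)}}$. Its constant term is $e(0)/\|h\|$. We show that for $i\in I$ and $0\le l\le N+D_i$, the coefficient of $s^{o_i+l}$ in $f_i$ is positive. All other coefficients vanish.

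Write $d=D_i$, $t=l/(N+d)$ and $\pi_j=\binom N{l-j}\big/\binom{N+d}l$ for $0\le j\le d$. The coefficient, divided by $\binom{N+d}l$, equals
$$\sum_{j:\ \pi_j>0}\pi_j\,\gamma_{ij}\Big(\frac{l-j}N\Big).\tag{6}$$

Draw $d$ balls without replacement from an urn of $N+d$ balls, of which $l$ are red and the rest blue. A prescribed colour sequence with $j$ reds has probability $\pi_j$. With replacement, its probability is $t^j(1-t)^{d-j}$. The first experiment is the second one conditioned on drawing no ball twice, and a repetition has probability at most $d^2/(2N)$. Hence
$$\sum_j\pi_j\le1,\qquad\sum_j\big|\pi_j-t^j(1-t)^{d-j}\big|\le D^2/N.$$

If $\pi_j>0$, then $k=l-j$ lies in $[0,N]$, and
$$\Big|\frac kN-t\Big|=\frac{|kd-jN|}{N(N+d)}\le\frac DN.$$
In (6), first replace each argument of $\gamma_{ij}$ by $t$, and then replace each $\pi_j$ by $t^j(1-t)^{d-j}$. By (5), the sum (6) is at least
$$\frac\delta2-\frac{2KD}N-\frac{D^2}N>0.$$
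Thus $\|h\|f$ is the required witness. ∎

*Proof of Theorem 1.* If $I^\circ$ is empty, the only witness is $0$, and parts 1 and 2 are trivial. Otherwise $\mathcal E^+(I^\circ)$ is nonempty, by stability at $0^+$. In both cases Lemmas 2.4 and 2.5 and Proposition 2.8 give
$$I^*=I^\circ,\qquad C_\infty=\operatorname{cone}\{e(0):e\in\mathcal E^+(I^*)\},$$
together with the degree bound. The algorithm is effective by Lemma 2.6. This proves parts 1 and 2.

For part 3, a certificate for a negative answer is a sequence of at most $m$ certified deletions. It ends in a set $I\supseteq I^*$, and a complete sequence ends in $I^*$. For the first problem, the verifier checks by Lemma 2.7 that $e(0)c\le0$ for all $e\in\mathcal E^+(I)$. For the second, it checks that $I\cap S=\emptyset$. ∎

## 3. Proof of Theorem 2

Subsection 3.1 reduces the existence of an MΦRF to inequality (1). Subsection 3.2 derives the upper bounds, and Subsection 3.3 proves the lower bounds.

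### 3.1. Reduction to the inequality

We write a transition as $(x,y)$, where $y=x'-x$. The path is then a polyhedron
$$R=\{(x,y):Ax+By\ge c\},\qquad\text{and we put}\qquad R_0=\{(x,y):Ax+By\ge0\}.$$
A loop without transitions has an MΦRF of depth $0$, so assume that there is a transition. Let $P=R$ if $\mathbb D\in\{\mathbb Q,\mathbb R\}$, and let $P=\operatorname{conv}(R\cap\mathbb Z^{2n})$ if $\mathbb D=\mathbb Z$. In each case $P$ is a rational polyhedron with recession cone $R_0$ [S, Chapter 16].

A *$d$-chain* is a sequence $y_0,\dots,y_{d+1}\in\mathbb R^n$ whose pairs $z_j=(y_j,y_{j+1})$ satisfy $z_0\in P$ and $z_1,\dots,z_d\in R_0$.

The equivalence of (a) and (b) below is due to [BDG], and the passage to the integer hull is due to [BG]. We include a short proof.

**Proposition 3.1.** *The following are equivalent.*

- *(a) The loop has an MΦRF of depth $d$.*
- *(b) There is no $d$-chain.*
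- *(c) For every $(x,y)\in P$, some $u\in C_d$ satisfies $u(Ax+By)>0$.*

*Proof.* (a)⇒(b). Suppose that $(\rho_1,\dots,\rho_d)$ is an MΦRF and that a $d$-chain exists. We may take the chain to be rational. Choose a finite set $F$ of transitions with $z_0\in\operatorname{conv}F$. Then
$$(\rho_1,\dots,\rho_d)\ \text{ranks every point of}\ \big(F+\operatorname{cone}(z_1,\dots,z_d)\big)\cap\mathbb D^{2n}.\tag{7}$$
We show by induction on $d$ that (7) is impossible for any affine $\rho_j$, any rational $y_0,\dots,y_{d+1}$, and any finite $F\subseteq\mathbb D^{2n}$ with $z_0\in\operatorname{conv}F$. For $d=0$ this is clear, as the empty tuple ranks nothing.

Let $d\ge1$, and let $\ell$ be the linear part of $\rho_1$. Every ranked point $(x,y)$ has $\ell(y)\le-1$. Applied to $F$, this gives $\ell(y_1)\le-1$. Let $M$ range over the positive multiples of a common denominator of the $y_j$. Applied to $F+Mz_j$, it gives $\ell(y_{j+1})\le0$ for $1\le j\le d$.

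Put $F'=F+Mz_1$ and $y_j'=y_j+My_{j+1}$ for $0\le j\le d$. Then $z_0'\in\operatorname{conv}F'$, and
$$F'+\operatorname{cone}(z_1',\dots,z_{d-1}')\subseteq F+\operatorname{cone}(z_1,\dots,z_d).$$
For large $M$ we have $\rho_1(x)<0$ throughout the left-hand set, because $\ell(y_1)\le-1$ and $\ell(y_j')\le0$ for $j\ge1$. So $(\rho_2,\dots,\rho_d)$ ranks its points in $\mathbb D^{2n}$. This contradicts the induction hypothesis.

(b)⇒(a). Write $P=\{A'x+B'y\ge c'\}$ with rational data, so that $R_0=\{A'x+B'y\ge0\}$. By Farkas' lemma there are rational $u_0,\dots,u_d\ge0$ that satisfy (2) for $A',B'$ and have $u_0c'=1$. Put
$$\rho_j(x)=1+u_j(A'x-c').\tag{8}$$
Then $\rho_0=0$. On $P$ we have $\rho_d(x)\ge1$, since $u_dB'=0$. For $j\ge1$ we also have
$$\rho_j(x)-\rho_j(x+y)=u_{j-1}B'y\ge1-\rho_{j-1}(x).$$
The first $i\ge1$ with $\rho_i(x)\ge0$ therefore satisfies Definition 1.4.

(b)⇔(c). Since $P+R_0=P$, a $d$-chain exists exactly when, for some $(x,y)\in P$, the system
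$$Ay_0+By_1\ge Ax+By,\qquad Ay_j+By_{j+1}\ge0\quad(1\le j\le d)$$
is solvable. By Farkas' lemma and (2), it is unsolvable exactly when $u(Ax+By)>0$ for some $u\in C_d$. ∎

When $P=R$, Farkas' lemma also shows that (b) holds exactly when $uc>0$ for some $u\in C_d$. This is the criterion stated in Remark 1.5.

### 3.2. Upper bounds

**Ranking functions.** By Theorem 1(2), the cones $C_d$ are constant from some $d\le2^{\sigma^{O(1)}}$ onwards. Proposition 3.1 then gives the depth bound. It also shows that the loop has no MΦRF exactly when
$$P^*=\{(x,y)\in P:\ u(Ax+By)\le0\ \text{for all }u\in C_\infty\}$$
is nonempty.

The polyhedron $P$ is defined by inequalities that are individually small; for the integer hull, see [S, §17.1]. By Theorem 1(1), the same is true of $P^*$. So if $P^*$ is nonempty, it contains a small rational point $z=(x,y)$ [S, §10.2]. We guess $z$. The condition involving $C_\infty$ has a polynomial certificate by Theorem 1(3), applied to the vector $Ax+By$.

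It remains to certify that $z\in P$, which is immediate when $P=R$. Over $\mathbb Z$, the polyhedron $P$ is the sum of $R_0$ and the convex hull of small integer points of $R$ [S, §17.1]. By Carathéodory's theorem, $z\in\operatorname{conv}F+R_0$ for a set $F$ of at most $2n+1$ such points. We guess $F$ and check this by linear programming. Hence existence of an MΦRF is in coNP over each domain.

**Constant runtime.** Return to the coordinates $(x,x')$. Add a variable $t$, multiply all constant terms by $t$, and add the constraints $t'\ge t$, $t'\le t$ and $t>0$. This does not change the possible lengths of runs. In the enlarged variables, the path reads $Ax+Bx'\ge0$, with strict inequality in a set $S$ of rows.

A run with $d+1$ steps is a solution of a finite rational system, so it exists over $\mathbb Q$ exactly when it exists over $\mathbb R$. By Motzkin's transposition theorem [S, Chapter 7] and (2), there is no such run exactly when some witness of degree at most $d$ has support meeting $S$. Thus the loop has constant runtime exactly when $I^*\cap S\ne\emptyset$. Theorem 1 gives membership in coNP and the bound on the length of runs.

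### 3.3. Lower bounds

**Depth.** For a positive integer $K$, consider the loop
$$x_1\ge1,\qquad 0\le x_2\le Kx_1,\qquad x_1'=2x_1,\qquad x_2'=2x_2-x_1.$$
A $d$-chain must have the form $y_j=(a,b-ja)$ with $a\ge1$ and $da\le b\le Ka$. So there is none for $d>K$. For $d\le K$, the choice $(a,b)=(1,K)$ gives one over each domain. By Proposition 3.1, the least depth is $K+1$, while $\sigma=O(\log K)$.

**Hardness.** We adapt a device of Matsui [M]. Take an instance $\sum_{i=1}^rk_ip_i=k_0$, $p\in\{0,1\}^r$, of the NP-complete subset sum problem. Let $\Pi$ be the polytope in variables $p_i$ and $q_{ij}$ ($i<j$) defined by
$$p_i,q_{ij}\in[0,1],\qquad q_{ij}\ge p_i+p_j-1,\qquad\sum_ik_ip_i=k_0.$$
With $w_i=6^i$, define the affine functions
$$a=1+\sum_iw_ip_i,\qquad b=1+\sum_i(2w_i+w_i^2)p_i+2\sum_{i<j}w_iw_jq_{ij}.$$

Let $\delta_j=\min(p_j,1-p_j)$. On $\Pi$ we have $p_j(1-p_j)\ge\delta_j/2$ and
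$$q_{ij}-p_ip_j\ge-\min\{p_ip_j,\ (1-p_i)(1-p_j)\}\ge-\delta_j.$$
Since $\sum_{i<j}w_i<w_j/5$, it follows that
$$b-a^2=\sum_jw_j^2p_j(1-p_j)+2\sum_{i<j}w_iw_j(q_{ij}-p_ip_j)\ge\frac1{10}\sum_jw_j^2\delta_j.\tag{9}$$

Homogenize with a coordinate $t\ge0$. Then $\Pi$ becomes a cone $\widehat\Pi$ whose nonzero points have $t>0$, and $a,b$ become linear forms. Put
$$R_0=\{(x,y)\in\widehat\Pi\times\widehat\Pi:\ t(y)\le a(x),\ b(x)\le a(y)\},\qquad R=R_0\cap\{t(x)\ge1\}.$$

Suppose that the instance has a solution $p$. Taking $q_{ij}=p_ip_j$ gives an integer point $v\in\widehat\Pi$ with $t(v)=1$ and $b(v)=a(v)^2$. The integer vectors $y_j=a(v)^jv$ satisfy $(y_j,y_{j+1})\in R$ for all $j$.

Suppose that it has no solution. By (9) and compactness, there is $\eta>0$ with $bt\ge(1+\eta)a^2$ on $\widehat\Pi$. If $(x,y)\in R_0$ and $x\ne0$, then $a(y)\ge b(x)>0$. So $y\ne0$, and
$$\frac{a(y)}{t(y)}\ge\frac{b(x)}{a(x)}\ge(1+\eta)\frac{a(x)}{t(x)}.$$
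The ratio $a/t$ always lies between $1$ and $1+\sum_iw_i$. Hence sequences that start at a nonzero point and have consecutive pairs in $R_0$ have bounded length.

By Proposition 3.1, the loop $(x,x'-x)\in R$ has an MΦRF exactly when the instance has no solution, over each domain. The same condition is equivalent to constant runtime of the loop $(x,x')\in R$. Both problems are therefore coNP-hard, and Theorem 2 is proved. ∎

## 4. Proof of Theorem 3

With two paths, the phases of a ranking function can follow the iterates of a containment
$$X\supseteq\operatorname{cone}(g,t)+XS_1+XS_2,$$
which has two matrix coefficients. Subsection 4.1 chooses $S_1,S_2$ so that they encode an undecidable problem. Subsection 4.2 constructs the loop.

### 4.1. Two linear maps

The following problem is undecidable for $k=7$ and $r=17$: given integer $r\times r$ matrices $M_1,\dots,M_k$ and integer vectors $u,v$, is $uM_wv<0$ for some product $M_w$, possibly empty?

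We recall the standard reduction (cf. [P, BC]). Post's correspondence problem is undecidable with seven pairs of words [MS]. Write the words with the digits $1,2$ and read them as decimal numbers. The difference between the two concatenations is then computed by a product of $3\times3$ integer matrices. A further $1\times1$ zero block adds $1$ to the value of the empty product only. Take tensor squares, and subtract $1$ by means of a $1\times1$ identity block. The resulting value is negative exactly at the solutions.

Let $M_0$ be the identity. Let $V=\mathbb R\times(\mathbb R^r)^{k+1}$, with points $x=(t,x_0,\dots,x_k)$, and define
$$S_1x=(t,x_1,\dots,x_k,tv),\qquad S_2x=(t,M_0x_0,\dots,M_kx_0),\qquad g(x)=ux_0.$$
Both maps preserve $t$. Let $x^*=(1,v,\dots,v)$, and let $O$ be its orbit under all products of $S_1$ and $S_2$. It consists of integer points with $t=1$.

Every block $x_a$ of a point of $O$ has the form $M_wv$. Conversely, block $0$ of $S_1^aS_2x$ is $M_ax_0$ for $0\le a\le k$. So the values of $g$ on $O$ are exactly the numbers $uM_wv$. We also have
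$$S_1^{k+1}x=t(x)\,x^*\qquad(x\in V).\tag{10}$$

### 4.2. The loop

The states are pairs $\xi=(\xi^1,\xi^2)\in V^2$. Write $\iota_1x=(x,0)$ and $\iota_2x=(0,x)$. For $p\in\{1,2\}$, path $p$ consists of the pairs
$$\tau_p(x):\qquad\xi=(S_1x,\ pS_2x),\qquad\xi'=\xi+p\,\iota_px,$$
where $x\in V$ satisfies $t(x)\ge1$ and $g(x)\ge0$.

The coordinates $t,x_1,\dots,x_k$ occur in $\xi^1$, and $px_0$ occurs in $\xi^2$. Thus each path is a polyhedral guard on $\xi$ together with an integer linear update. The guards are disjoint, since $t(\xi^2)=p\,t(\xi^1)>0$ on path $p$. The number of variables is fixed. Theorem 3 therefore follows from the next proposition.

**Proposition 4.1.** *Over each of $\mathbb Z,\mathbb Q,\mathbb R$, this loop has an MΦRF if and only if $g$ is negative somewhere on $O$.*

*Proof.* Suppose that $g\ge0$ on $O$ and that $(\rho_1,\dots,\rho_d)$ is an MΦRF, with linear parts $\ell_1,\dots,\ell_d$. For $x\in O$ and every positive integer $M$, the pair $\tau_p(Mx)$ is an integer transition. We prove by induction on $j$ that
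$$\ell_j(\iota_px)<0\qquad(x\in O,\ p=1,2).$$

Assume this for all indices $i<j$, where $j\le d+1$. At the source $\xi$ of $\tau_p(Mx)$, we have
$$\rho_i(\xi)=\rho_i(0)+M\big(\ell_i(\iota_1S_1x)+p\,\ell_i(\iota_2S_2x)\big).$$
Since $S_1x,S_2x\in O$, this is negative for all $i<j$ once $M$ is large. The transition is then ranked by an index at least $j$. If $j\le d$, it follows that $\rho_j$ decreases, so $\ell_j(\iota_px)<0$. For $j=d+1$ we reach a contradiction.

Conversely, suppose that $g$ is negative somewhere on $O$. By (10), there are $q_1,\dots,q_N\in\{1,2\}$ and an integer $\kappa\ge1$ such that $gS_{q_1}\cdots S_{q_N}=-\kappa t$ as linear forms on $V$. Define
$$\varphi_j=(3N+1)\,gS_{q_1}\cdots S_{q_j}+3jt\qquad(0\le j\le N),$$
$$\rho_j(\xi)=-\varphi_{j-1}(\xi^{q_j})-t(\xi^1)-t(\xi^2)\qquad(1\le j\le N).$$
Fix a real transition $\tau_p(x)$. Then $\varphi_0(x)\ge0$ and $\varphi_N(x)<0$. We use two observations.

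- If $\varphi_{j-1}(x)\ge0$, then $\rho_j(\xi)-\rho_j(\xi')\ge p\,t(x)\ge1$.
- If $\varphi_j(x)<0$, then $\rho_j(\xi)>0$. Indeed, $\varphi_{j-1}(S_{q_j}x)=\varphi_j(x)-3t(x)<-3t(x)$. The vector $\xi^{q_j}$ is $S_{q_j}x$ or $2S_{q_j}x$, and $t(\xi^1)+t(\xi^2)\le3t(x)$.

By the second observation, $\rho_N(\xi)>0$. Let $i$ be the first index with $\rho_i(\xi)\ge0$. The same observation gives $\varphi_j(x)\ge0$ for all $j<i$. By the first observation, each of $\rho_1,\dots,\rho_i$ decreases by at least $1$. So $(\rho_1,\dots,\rho_N)$ ranks the transition. ∎

## 5. Solving two example systems

In both examples the update consists of two equations. Each equation gives two opposite rows of $L$, which are never deleted. We write $p$ and $q$ for the differences of their multipliers. These may be arbitrary polynomials, even in a witness.

### 5.1. A loop in which rows are eliminated

Consider the loop (3), for which $y=(x_1,2x_2)$. The guards $x_1-x_2\ge0$ and $x_2\ge1$ give the rows $(1,-1)$ and $(0,1)$. The update gives the rows $\pm(s-1,0)$ and $\pm(0,s-2)$. Hence
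$$X_1=\operatorname{cone}\{(1,-1),(0,1)\},\qquad X_{d+1}=X_1+X_d\operatorname{diag}(1,2),$$
which yields the cones in Remark 1.5. The relations are given by
$$f_1+(s-1)p=0,\qquad f_2-f_1+(s-2)q=0.$$

Every relation has $f_1(1)=0$, so row 1 is deleted at the place $1$. Every remaining relation has $f_2(2)=0$, so row 2 is deleted at the place $2$. The vector $c$ is supported on row 2. Hence $uc=0$ on $C_\infty$, and there is no MΦRF of any depth.

### 5.2. A loop in which all rows survive

Consider
$$x_1\ge1,\qquad x_1'=2x_1-x_2,\qquad x_2'=x_1+2x_2.$$
The rows of $L$ are $(1,0)$, $\pm(s-1,1)$ and $\pm(-1,s-1)$. The relations are given by
$$p=(1-s)q,\qquad f_1=(s^2-2s+2)\,q.$$
The polynomial $s^2-2s+2$ is positive at every place, so no row is deleted.

The choice $q=(s^2+2s+2)/4$ gives $f_1=1+s^4/4$, and thus a witness of degree $4$. Formula (8) turns it into the MΦRF
$$\Big(1-\frac{x_1+x_2}2,\quad1-\frac{x_2}2,\quad1+\frac{x_1-x_2}4,\quad\frac{x_1+3}4\Big).$$

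No smaller depth is possible over $\mathbb R$. It would require a nonzero polynomial $f_1$ of degree at most $3$, with nonnegative coefficients, that vanishes at $1+\mathrm i$. But $(1+\mathrm i)^j$ has positive imaginary part for $j=1,2,3$.
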